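\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\id}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\bM}{\mathrm M}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\mm}{\mathbf m}
\newcommand{\ff}{\mathbf f}
\newcommand{\ee}{\mathbf e}
\newcommand{\zz}{\mathbf z}
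\newcommand{\bg}{\mathbf g}
\newcommand{\UU}{\mathbf U}
\newcommand{\pphi}{\boldsymbol\phi}
\newcommand{\pp}{\boldsymbol\varphi}
\newcommand{\PP}{\boldsymbol\Psi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}{\bar\rho}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\mean}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Lim}{Lim}

\title{The sharp Mach number threshold for Brinkman's law\\ in periodically and randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-dependent compressible Navier--Stokes equations at small Mach number $\Ma$ in a three-dimensional domain perforated by balls of the critical size $\eps^3$. For adiabatic exponents $\gamma\ge2$ we prove convergence to the incompressible Navier--Stokes--Brinkman system as soon as $\Ma=o(\eps^{3/2})$. For $\gamma>2$ this condition is sharp: convergence to the Brinkman flow fails when $\Ma$ is comparable to $\eps^{3/2}$, and, if $\gamma>3$, for every larger vanishing Mach number as well. For $3/2<\gamma<2$ we obtain convergence when $\Ma=o(\eps^{3(3-\gamma)/2})$. The limit is a weak solution without defect measure, and the initial data may be ill-prepared. For randomly distributed holes, the radii only need to have finite mean.
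\end{abstract}

\tableofcontents

\section{Introduction}

A viscous fluid moving around many small obstacles feels a friction force on large scales. In the model situation, one removes a periodic array of balls from a bounded domain $\Omega\subset\RR^3$:
\begin{equation}\label{per}
\Omega_\eps=\Omega\setminus\bigcup_{i\in I_\eps}\overline{B_{\eps^3}(x_i)},\qquad \{x_i\}_{i\in I_\eps}=\{x\in2\eps\mathbb Z^3:\ \overline{B_\eps(x)}\subset\Omega\}.
\end{equation}
The radius $\eps^3$ is critical. Larger holes lead to Darcy's law, and smaller ones disappear in the limit. In $(0,T)\times\Omega_\eps$ we consider the system
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho_\eps+\Div(\rho_\eps\uu_\eps)=0,\\
\partial_t(\rho_\eps\uu_\eps)+\Div(\rho_\eps\uu_\eps\otimes\uu_\eps)+\Ma(\eps)^{-2}\nabla p(\rho_\eps)=\Div\bS(\nabla\uu_\eps)+\rho_\eps\ff,\\
\uu_\eps=0\quad\text{on }\partial\Omega_\eps,
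\end{cases}
\end{equation}
where $\bS(\nabla\uu)=\mu(\nabla\uu+\nabla^T\uu-\frac23\Div\uu\,\id)+\eta\Div\uu\,\id$ with $\mu>0$ and $\eta\ge0$. Throughout, $\ff\in L^\infty((0,T)\times\RR^3)$ and
\begin{equation}\label{press}
p\in C([0,\infty))\cap C^2((0,\infty)),\quad p(0)=0,\quad p'>0\text{ on }(0,\infty),\quad p(\rho)\asymp\rho^\gamma\text{ as }\rho\to\infty,\quad\gamma>\tfrac32 .
\end{equation}
If $\Ma(\eps)\to0$, the natural candidate for the limit is the Navier--Stokes--Brinkman system
\begin{equation}\label{NSB}
\br\,(\partial_t\uu+\uu\cdot\nabla\uu)+\nabla\Pi+\mu\bM\uu=\mu\Delta\uu+\br\,\ff,\qquad\Div\uu=0,\qquad\uu|_{\partial\Omega}=0,
\end{equation}
in which $\br>0$ is constant and $\mu\bM\uu$ adds up the Stokes drag of the individual holes.

Stokes' drag formula presupposes that the fluid is incompressible on the scale of one hole. On that scale the viscous stress has size $\eps^{-3}$. It is balanced by the pressure $\Ma^{-2}p(\rho_\eps)$, so the density should vary by an amount of order $\Ma^2/\eps^3$. The energy inequality alone does not see this threshold. It controls $\rho_\eps-\br$ only to order $\Ma$ in $L^2$, while the fluid near the holes has total volume of order $\eps^6$. We show that the heuristic threshold is the true one.

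\begin{thm}[See Theorem~\ref{thm:holes}]\label{thm:intro}
Let $\Omega_\eps$ be given by \eqref{per}, or be perforated by balls of radii $\eps^3r_i$ centred at a rescaled Poisson process, where the $r_i$ are i.i.d.\ with finite mean.
\begin{enumerate}[label=$(\alph*)$]
\item Suppose that $\gamma\ge2$ and $\Ma=o(\eps^{3/2})$, or that $\frac32<\gamma<2$ and $\Ma=o(\eps^{3(3-\gamma)/2})$. Then renormalized weak solutions of \eqref{NS} with bounded initial energy converge, up to a subsequence, to a weak solution of \eqref{NSB}. For well-prepared data the limit is a Leray--Hopf solution.
\item Suppose that the data are well-prepared and that \eqref{NSB} has a regular solution $\uu\not\equiv0$. If $\gamma>2$ and $\Ma\asymp\eps^{3/2}$, then $\uu_\eps$ does not converge to $\uu$. If $\gamma>3$ and $\Ma\to0$, then $\uu_\eps\weak\uu$ if and only if $\Ma=o(\eps^{3/2})$.
\end{enumerate}
\end{thm}

We deduce this from a convergence theorem for general varying domains, Theorem~\ref{thm:main}. Three questions are not settled here. For $\gamma<2$ we do not know whether $\Ma=o(\eps^{3/2})$ suffices. We do not prove necessity for $\gamma\le2$, and for $2<\gamma\le3$ we prove it only in a range of Mach numbers above the threshold. Finally, we do not identify the limit once the threshold is crossed.

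\medskip\noindent\textbf{State of the art.}
The closest work is by Bella, Lemming, Marziani, and Oschmann \cite{BLMO}, whose setting we adopt. For well-prepared data and domains converging in a Mosco-type sense, they obtain a dissipative solution of \eqref{NSB}. Such a solution contains a Reynolds defect measure, which is known to vanish when a strong solution exists. They verify their hypotheses for Poisson-distributed holes with $r_i\ge R_0>0$ and $\EE r^{1+\beta}<\infty$ for some $\beta>0$, provided that
\[
\Ma^{\min\{1,2/\gamma\}}=o(\eps^{P}),\qquad P=\max\Big\{3,\ 1+\frac6\gamma,\ 3\,\frac{6-\gamma}{2\gamma-3}\Big\}.
\]
The exponents $e$ in the sufficient conditions $\Ma=o(\eps^e)$ compare as follows.
\begin{center}
\begin{tabular}{l|cccc}
&$\gamma\downarrow3/2$&$\gamma=5/3$&$\gamma=2$&$\gamma\ge3$\\\hline
\cite{BLMO}&$\infty$&$39$&$12$&$3\gamma/2$\\
Theorem~\ref{thm:intro}&$9/4$&$2$&$3/2$&$3/2$
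\end{tabular}
\end{center}
The stationary periodic problem was treated earlier in \cite{BO}, for $\gamma\ge3$ and $\Ma^2=\eps^\beta$ with $\beta>3(\gamma+1)$. Low Mach number limits for smaller and for larger holes are studied in \cite{BFO} and \cite{HKS}, respectively. The recent papers \cite{CO,GBNN} on compressible homogenization concern non-critical holes. We are not aware of an earlier result showing that some relation between $\Ma$ and $\eps$ is necessary for Brinkman's law.

For incompressible fluids, the derivation of Brinkman's law by oscillating test functions is due to Allaire \cite{All}, following Cioranescu and Murat \cite{CM}; see \cite{FNN} for the evolutionary case. For random holes, $\EE r<\infty$ is the minimal condition under which $\bM$ is finite. It suffices for the Poisson equation \cite{GHV}, whereas for the Stokes equations Giunti and H\"ofer \cite{GH} assume $\EE r^{1+\beta}<\infty$. Our test functions remove this extra integrability in three dimensions, also for the stationary Stokes problem (Remark~\ref{rmk:stokes}).

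The proof has three ingredients. First, we remove the defect measure by adapting the local method of Lions and Masmoudi \cite{LM} to varying domains. Second, we identify the pressure on the scale of the holes (Lemma~\ref{lem:pressure}), which yields both halves of Theorem~\ref{thm:intro}. The test functions for this step are localized versions of the Bogovski\u\i-type functions of the existence theory \cite{Lio,FNP}. Third, we treat clusters of random holes by pulling test functions back under a map that collapses these holes to points. The splitting into good and bad holes, and the sorting of the latter by size, follow \cite{GHV,GH}.

\paragraph{Organization of the paper.} Section~\ref{sec:setting} contains the solution concepts and the result for general domains, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:holes} deals with perforated domains.

\paragraph{Notation.}
\begin{enumerate}[label=$(\alph*)$,itemsep=0pt]
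\item We write $\delta=\Ma(\eps)$. Limits are taken as $\eps\to0$ unless stated otherwise.
\item Several objects depend on an auxiliary parameter $N\in\mathbb N$, which is often suppressed. We write $\Lim X^N_\eps=X$ if $\lim_{N\to\infty}\limsup_{\eps\to0}|X^N_\eps-X|=0$.
\item The constant in $a\lesssim b$ is independent of $\eps$, of time, and of the index of a hole. It may depend on $N$.
\item $\|\cdot\|_s$ is the norm of $L^s$ in space, $L^sX=L^s(0,T;X)$, and $\iint$ denotes integration over time and space. The indicator function of a set $E$ is $\one_E$, and $\ee_1,\ee_2,\ee_3$ is the canonical basis.
\item $\cV$ is the space of solenoidal fields in $C_c^\infty(\Omega;\RR^3)$. Its closures in $H^1$ and in $L^2$ are $V$ and $L^2_{\rm sol}$.
\end{enumerate}

\section{Setting of the problem and main result}\label{sec:setting}

Let $D\subset\RR^3$ be bounded and open, let $\Omega\subset D$ be a Lipschitz domain, and let $\Omega_\eps\subset D$ be open. Fix $\br>0$ and a constant symmetric matrix $\bM\ge0$, and set
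\[
\fa(\vv,\ww)=\int_\Omega\nabla\vv:\nabla\ww+\bM\vv\cdot\ww,\qquad H(\rho)=P(\rho)-P'(\br)(\rho-\br)-P(\br),\qquad P(\rho)=\rho\int_1^\rho\frac{p(s)}{s^2}\,ds .
\]
Outside $\Omega_\eps$, densities are extended by $\br$, and velocities and momenta by zero.

\subsection{Solution concepts}

Let $\cB$ be the class of all $b\in C^1([0,\infty))$ that are constant for large arguments. For $b\in\cB$ we write $\beta(\rho)=\rho b'(\rho)-b(\rho)$. Both $b$ and $\beta$ are bounded.

\begin{defin}[Finite energy weak solution of \eqref{NS}]
Let $\rho_{0,\eps}\ge0$ and $\mm_{0,\eps}$ be initial data with finite energy $E_\eps=\int|\mm_{0,\eps}|^2/(2\rho_{0,\eps})+\delta^{-2}H(\rho_{0,\eps})$. A pair $0\le\rho_\eps\in L^\infty L^\gamma(\Omega_\eps)$, $\uu_\eps\in L^2H^1_0(\Omega_\eps)$ is a \emph{finite energy weak solution} if the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The continuity equation holds weakly in $[0,T)\times\RR^3$ with datum $\rho_{0,\eps}$.
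\item For all $\pp\in C_c^1([0,T)\times\Omega_\eps;\RR^3)$,
\begin{equation}\label{mom}
\iint\rho_\eps\uu_\eps\cdot\partial_t\pp+\rho_\eps\uu_\eps\otimes\uu_\eps:\nabla\pp+\frac{p(\rho_\eps)-p(\br)}{\delta^2}\Div\pp-\bS(\nabla\uu_\eps):\nabla\pp+\rho_\eps\ff\cdot\pp=-\int\mm_{0,\eps}\cdot\pp(0).
\end{equation}
\item For almost every $\tau\in(0,T)$,
\begin{equation}\label{en}
\int\Big(\frac12\rho_\eps|\uu_\eps|^2+\frac{H(\rho_\eps)}{\delta^2}\Big)(\tau)+\int_0^\tau\!\!\int\bS(\nabla\uu_\eps):\nabla\uu_\eps\le E_\eps+\int_0^\tau\!\!\int\rho_\eps\ff\cdot\uu_\eps .
\end{equation}
\end{enumerate}
The solution is \emph{renormalized} if, for all $b\in\cB$,
\begin{equation}\label{ren}
\partial_tb(\rho_\eps)+\Div(b(\rho_\eps)\uu_\eps)+\beta(\rho_\eps)\Div\uu_\eps=0\quad\text{in }\mathcal D'((0,T)\times\Omega_\eps).
\end{equation}
\end{defin}

For $\gamma\ge2$ every solution is renormalized \cite{DL}. The solutions constructed in \cite{FNP} are renormalized for all $\gamma>3/2$.

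\begin{defin}[Solutions of \eqref{NSB}]
A field $\uu\in L^\infty L^2(\Omega)\cap L^2V$ is a \emph{weak solution} with datum $\uu_0\in L^2(\Omega)$ if, for all $\pphi\in\cV$ and $\psi\in C_c^\infty([0,T))$,
\begin{equation}\label{weakNSB}
\mu\int_0^T\psi\,\fa(\uu,\pphi)=\mathcal L(\uu;\psi,\pphi):=\br\iint\big(\psi'\uu\cdot\pphi+\psi\,\uu\otimes\uu:\nabla\pphi+\psi\,\ff\cdot\pphi\big)+\br\,\psi(0)\int_\Omega\uu_0\cdot\pphi .
\end{equation}
It is a \emph{Leray--Hopf solution} if $\uu_0\in L^2_{\rm sol}$ and, with $E=\frac12\br\|\uu_0\|_2^2$,
\begin{equation}\label{enNSB}
\frac\br2\|\uu(\tau)\|_2^2+\mu\int_0^\tau\fa(\uu,\uu)\le E+\br\int_0^\tau\!\!\int_\Omega\ff\cdot\uu\qquad\text{for a.e. }\tau .
\end{equation}
A weak solution that is continuous on $[0,T]\times\overline\Omega$ is called \emph{regular}.
\end{defin}

A regular solution with $\uu_0\in L^2_{\rm sol}$ satisfies \eqref{enNSB} with equality, and it coincides with every Leray--Hopf solution with the same datum. These are the classical energy equality and Serrin's uniqueness theorem \cite[Chapter~V]{Sohr}. Their proofs are unaffected by the bounded non-negative term $\bM\uu$.

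\begin{defin}[Initial data]
The data have \emph{bounded energy} if $\sup_\eps E_\eps<\infty$ and $\mm_{0,\eps}\weak\br\uu_0$ in $L^{2\gamma/(\gamma+1)}(\Omega)$ for some $\uu_0\in L^2(\Omega)$. They are \emph{well-prepared} if moreover $\uu_0\in L^2_{\rm sol}$ and $E_\eps\to\frac12\br\|\uu_0\|_2^2$.
\end{defin}

\subsection{Admissible domains and the main result}

\begin{defin}\label{def:adm}
The family $(\Omega_\eps,\delta)$ is \emph{admissible} if $\delta\to0$ and the following hold.
\begin{enumerate}[label=(A\arabic*),start=0]
\item\label{A0} Weak limits in $H_0^1(D)$ of fields in $H^1_0(\Omega_\eps)$ belong to $H^1_0(\Omega)$.
\item\label{A1} There is $\sigma\in(\frac32,\gamma]$ with the following property. For all $\pphi\in\cV$, $N\in\mathbb N$, and small $\eps$, there is a solenoidal Lipschitz field $\pphi_\eps=\pphi_\eps^N$ on $\RR^3$ vanishing outside $\Omega_\eps$. For fixed $N$ these fields satisfy
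\begin{gather}
\pphi_\eps\weak\pphi\text{ in }H^1_0(D),\qquad\nabla\pphi_\eps\to\nabla\pphi\text{ in }L^{3/2}(D),\qquad\delta\|\pphi_\eps\|_\infty\to0,\label{A1a}\\
\sup\Big\{\delta^{2/\sigma}\int g\,|\nabla\pphi_\eps|\,|\vv|^2:\ \|g\|_\sigma\le1,\ \vv\in H_0^1(D),\ \|\nabla\vv\|_2\le1\Big\}\to0 .\label{A1b}
\end{gather}
\item\label{A2} $\Lim\int\nabla\pphi_\eps:\nabla\tilde\pphi_\eps=\fa(\pphi,\tilde\pphi)$ for all $\pphi,\tilde\pphi\in\cV$.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:main}
Let $(\Omega_\eps,\delta)$ be admissible, and let $(\rho_\eps,\uu_\eps)$ be finite energy weak solutions of \eqref{NS} whose data have bounded energy.
\begin{enumerate}[label=$(\alph*)$]
\item We have $\rho_\eps\to\br$ in $L^\infty L^\gamma(D)$. Along a subsequence, $\uu_\eps\weak\uu$ in $L^2H^1_0(D)$, where $\uu\in L^\infty L^2(\Omega)\cap L^2V$.
\item The limit $\uu$ is a weak solution of \eqref{NSB} with datum $\uu_0$ if and only if, along this subsequence,
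\begin{equation}\label{drag}
\Lim\iint\psi\,\nabla\uu_\eps:\nabla\pphi_\eps=\int_0^T\psi\,\fa(\uu,\pphi)\qquad\text{for all }\pphi\in\cV,\ \psi\in C_c^\infty(0,T).
\end{equation}
In that case \eqref{enNSB} holds with $E=\limsup E_\eps$. In particular, $\uu$ is a Leray--Hopf solution if the data are well-prepared.
\item Suppose that the data are well-prepared and that $\uu$ is a regular solution. Then $\uu_\eps\to\uu$ in $L^2((0,T)\times D)$. Moreover, let $\pp=\sum_j\psi_j\pphi_j$ be a finite sum with $\psi_j\in C_c^\infty(0,T)$ and $\pphi_j\in\cV$, and set $\pp_\eps=\sum_j\psi_j\pphi_{j,\eps}$. Then
\begin{equation}\label{corr}
\limsup_{N\to\infty}\limsup_{\eps\to0}\iint(T-t)|\nabla(\uu_\eps-\pp_\eps)|^2\le\int_0^T(T-t)\,\fa(\uu-\pp,\uu-\pp).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
Assume the hypotheses (M0), (M1) of \cite{BLMO}, and assume that the test functions there are Lipschitz with $\delta\|\pphi_\eps\|_\infty\to0$. Then the domains are admissible with $\sigma=\gamma$ and no dependence on $N$. Indeed, \eqref{A1b} follows by H\"older's inequality from their bound on $\nabla\pphi_\eps$ in $L^{3\gamma/(2\gamma-3)}$. Their convergence assumption for $\iint\nabla\pphi_\eps:\nabla\vv_\eps$ gives \ref{A2} and \eqref{drag}, since only energy bounds are needed to apply it to $\vv_\eps=\uu_\eps$. So in this situation Theorem~\ref{thm:main} shows that the limit solves \eqref{NSB} with no defect measure, whether or not a strong solution exists.
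\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:mom} treats every term of the momentum equation except the viscous one. Proposition~\ref{prop:en} deals with the energy.

\begin{prop}\label{prop:mom}
Part $(a)$ of Theorem~\ref{thm:main} holds. For every $N$, $\pphi\in\cV$, and $\psi\in C_c^\infty([0,T))$,
\begin{equation}\label{limmom}
\mu\iint\psi\,\nabla\uu_\eps:\nabla\pphi_\eps\to\mathcal L(\uu;\psi,\pphi).
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1: Uniform bounds.} Let $\one_{\rm ess}$ be the indicator of $\{\br/2\le\rho\le2\br\}$ and let $\one_{\rm res}=1-\one_{\rm ess}$. By \eqref{press},
\[
|\rho-\br|^2\one_{\rm ess}+(1+\rho^\gamma)\one_{\rm res}+|p(\rho)-p(\br)-p'(\br)(\rho-\br)|\lesssim H(\rho).
\]
For $\vv,\ww\in H_0^1(D)$ we have
\begin{equation}\label{korn}
\int\bS(\nabla\vv):\nabla\ww=\int\mu\nabla\vv:\nabla\ww+\big(\tfrac\mu3+\eta\big)\Div\vv\Div\ww .
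\end{equation}
Hence \eqref{en}, conservation of mass, and Gr\"onwall's lemma give
\begin{equation}\label{bounds}
\|\sqrt{\rho_\eps}\uu_\eps\|_{L^\infty L^2}+\|\uu_\eps\|_{L^2H^1}+\delta^{-2}\|H(\rho_\eps)\|_{L^\infty L^1}\lesssim1 .
\end{equation}
In particular, $\rho_\eps\to\br$ in $L^\infty L^\gamma(D)$, and for $1\le s\le\gamma$,
\begin{equation}\label{res}
\rho_\eps\le2\br+\rho_\eps\one_{\rm res},\qquad\|\rho_\eps\one_{\rm res}\|_{L^\infty L^s}\lesssim\delta^{2/s},\qquad\|p(\rho_\eps)-p(\br)\|_{L^\infty L^1}\lesssim\delta .
\end{equation}
The momentum $\mm_\eps=\rho_\eps\uu_\eps$ is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$. Since $\|\rho_\eps-\br\|_{L^\infty L^{3/2}}\to0$,
\begin{equation}\label{close}
\|\mm_\eps-\br\uu_\eps\|_{L^2L^{6/5}}\to0,\qquad\iint|\rho_\eps-\br|\,|\uu_\eps|^2\to0 .
\end{equation}
Pass to a subsequence with $\uu_\eps\weak\uu$ in $L^2H^1_0(D)$. By \eqref{close}, $\sqrt{\rho_\eps}\uu_\eps-\sqrt{\br}\,\uu_\eps\to0$ in $L^2L^2$, so $\uu\in L^\infty L^2$. The continuity equation gives $\Div\uu=0$. Applying \ref{A0} to time averages of $\uu_\eps$ gives $\uu\in L^2V$. This proves $(a)$.

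\step{Step 2: Compactness of the solenoidal part.} Fix $N$. Lipschitz test functions vanishing outside $\Omega_\eps$ are allowed in \eqref{mom}, as one sees by cutting off near $\partial\Omega_\eps$, mollifying, and using dominated convergence. By \eqref{A1a}, \eqref{A1b}, and \eqref{res},
\begin{equation}\label{conv}
\iint\rho_\eps|\uu_\eps|^2|\nabla(\pphi_\eps-\pphi)|\to0 .
\end{equation}
By Rellich's theorem, $\pphi_\eps\to\pphi$ in $L^s$ for all $s<6$. Since $2\gamma/(\gamma-1)<6$, it follows that $\int\mm_\eps\cdot(\pphi_\eps-\pphi)\to0$ uniformly in time. The same holds with $\mm_{0,\eps}$ or $\rho_\eps\ff$ in place of $\mm_\eps$.

The pressure drops out when we test with $\pphi_\eps$. Thus $t\mapsto\int\mm_\eps\cdot\pphi_\eps$ is bounded in $W^{1,1}(0,T)$, and
\begin{equation}\label{solcomp}
\int\mm_\eps\cdot\pphi\to\br\int\uu\cdot\pphi\quad\text{strongly in }L^2(0,T),\text{ for all }\pphi\in\cV .
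\end{equation}
In view of \eqref{korn} and \eqref{conv}, the claim \eqref{limmom} is reduced to
\begin{equation}\label{claim}
\iint\psi\,\rho_\eps\uu_\eps\otimes\uu_\eps:\nabla\pphi\to\br\iint\psi\,\uu\otimes\uu:\nabla\pphi .
\end{equation}

\step{Step 3: The local acoustic system.} Let $\operatorname{supp}\pphi\subset\Omega'\Subset\Omega''\Subset\Omega$, and let $J_h$ be a spatial mollifier with $h<\operatorname{dist}(\Omega',\partial\Omega'')$. Set $z_\eps=(\rho_\eps-\br)/\delta$, $z^h_\eps=z_\eps*J_h$, and $\mm_\eps^h=\mm_\eps*J_h$. For fixed $h$, the mollified functions and their spatial derivatives are uniformly bounded, and
\begin{equation}\label{ac1}
\delta\partial_tz_\eps^h+\Div\mm_\eps^h=0 .
\end{equation}
Take $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $\Omega''$. The field $\mathbf E^k=\curl(\frac12\zeta\,\ee_k\times x)\in\cV$ equals $\ee_k$ on $\Omega''$. Let $\mathbf E^k_\eps$ be its approximation from \ref{A1}. For $x\in\Omega'$ define $\tilde\mm_\eps$ by
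\[
\tilde\mm_\eps(t,x)\cdot\ee_k=\int\mm_\eps(t,y)\cdot\mathbf E^k_\eps(y)J_h(x-y)\,dy .
\]
As in Step 2, $\tilde\mm_\eps-\mm_\eps^h\to0$ uniformly.

We test \eqref{mom} with $\mathbf E_\eps^k(y)J_h(x-y)$, whose divergence is $-\mathbf E_\eps^k(y)\cdot(\nabla J_h)(x-y)$, and multiply by $\delta$. The viscous, convective, and force terms are $O(\delta+\delta\|\mathbf E^k_\eps\|_\infty)$ in $L^1(0,T)$, by \eqref{bounds} and \eqref{conv}. Both $z_\eps$ and $(p(\rho_\eps)-p(\br))/(\delta p'(\br))$ differ from $z_\eps\one_{\rm ess}$ by $O(\delta)$ in $L^\infty L^1$, and $z_\eps\one_{\rm ess}$ is bounded in $L^\infty L^2$. Hence the pressure term equals $-p'(\br)\partial_kz^h_\eps$, up to an error $O(\|\mathbf E_\eps^k-\mathbf E^k\|_2+\delta\|\mathbf E_\eps^k\|_\infty+\delta)$. We conclude that
\begin{equation}\label{ac2}
\delta\partial_t\tilde\mm_\eps+p'(\br)\nabla z_\eps^h\to0\quad\text{in }L^1((0,T)\times\Omega').
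\end{equation}

\step{Step 4: The convective term.} By \eqref{ac1}, an integration by parts in time, and \eqref{ac2},
\[
\iint\psi\,\pphi\cdot\mm^h_\eps\Div\mm^h_\eps=\iint\psi\,z_\eps^h\,\pphi\cdot\delta\partial_t\tilde\mm_\eps+o(1)=-\frac{p'(\br)}2\iint\psi\,\pphi\cdot\nabla(z_\eps^h)^2+o(1)=o(1).
\]
For $x\in\Omega'$, each component of $\curl\mm_\eps^h(t,x)$ is the integral of $\mm_\eps(t)$ against an element of $\cV$. By \eqref{solcomp} and dominated convergence, $\curl\mm_\eps^h\to\br\curl\uu^h$ strongly in $L^2((0,T)\times\Omega')$, where $\uu^h=\uu*J_h$. Using the identity $\Div(\mm\otimes\mm)=\mm\Div\mm+\curl\mm\times\mm+\frac12\nabla|\mm|^2$, we obtain
\[
\iint\psi\,\mm_\eps^h\otimes\mm^h_\eps:\nabla\pphi\to\br^2\iint\psi\,\uu^h\otimes\uu^h:\nabla\pphi .
\]
By \eqref{close}, $\limsup_\eps\|\mm^h_\eps-\br\uu_\eps\|_{L^2L^2}\lesssim h$. Letting $h\to0$ and using \eqref{close} once more gives \eqref{claim}.
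\end{proof}

\begin{prop}\label{prop:en}
Parts $(b)$ and $(c)$ of Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}
By \ref{A2}, $\limsup_\eps\|\nabla\pphi^N_\eps\|_2$ stays bounded as $N\to\infty$. Hence \eqref{drag}, if it holds, extends to all $\psi\in L^2(0,T)$. The equivalence in $(b)$ is now a comparison of \eqref{limmom} with \eqref{weakNSB}.

Assume \eqref{drag}. Let $0\le\omega_0\in L^\infty(0,T)$ and $\omega(t)=\int_t^T\omega_0$. For $\pp$ as in $(c)$, expanding the square and using \eqref{drag} and \ref{A2} gives
\begin{equation}\label{square}
\Lim\iint\omega\big(|\nabla(\uu_\eps-\pp_\eps)|^2-|\nabla\uu_\eps|^2\big)=\int_0^T\omega\big(\fa(\uu-\pp,\uu-\pp)-\fa(\uu,\uu)\big).
\end{equation}
Such $\pp$ are dense in $L^2V$, so $\liminf\iint\omega|\nabla\uu_\eps|^2\ge\int\omega\,\fa(\uu,\uu)$. Multiplying \eqref{en} by $\omega_0(\tau)$ and integrating yields
\begin{equation}\label{enw}
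\frac12\iint\omega_0\,\rho_\eps|\uu_\eps|^2+\mu\iint\omega|\nabla\uu_\eps|^2\le\omega(0)E_\eps+\iint\omega\,\rho_\eps\ff\cdot\uu_\eps .
\end{equation}
We pass to the limit by lower semicontinuity. As $\omega_0$ is arbitrary, \eqref{enNSB} follows.

For $(c)$, take $\omega_0=1$. By the energy equality for $\uu$, the right-hand side of \eqref{enw} tends to $\frac\br2\iint|\uu|^2+\mu\int(T-t)\fa(\uu,\uu)$. The lower limit of each term on the left is at least the corresponding term here, so both terms converge. Convergence of the first gives $\uu_\eps\to\uu$ in $L^2L^2$. Convergence of the second, inserted in \eqref{square}, gives \eqref{corr}.
\end{proof}

\section{Application to periodically and randomly perforated domains}\label{sec:holes}

From now on $D=\Omega$ and
\[
\Omega_\eps=\Omega\setminus\bigcup_{i\in I_\eps}T_i,\qquad T_i=\overline{B_{a_i}(x_i)},\qquad a_i=\eps^3r_i,\qquad\bM=6\pi c\,\id .
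\]
In the \emph{periodic case} the holes are those of \eqref{per} and $c=1/8$. In the \emph{random case}, $\{z_i\}$ is a Poisson process on $\RR^3$ of intensity $\lambda>0$, carrying i.i.d.\ marks $r_i>0$ with $\EE r<\infty$. We then set $x_i=\eps z_i$, $I_\eps=\{i:x_i\in\Omega\}$, and $c=\lambda\EE r$. The proof is unchanged if the holes meeting $\partial\Omega$ are discarded, as they are in \cite{BLMO}.

\begin{thm}\label{thm:holes}
The following holds in the periodic case, and almost surely in the random case. Let $\Ma(\eps)\to0$, and let $(\rho_\eps,\uu_\eps)$ be renormalized finite energy weak solutions of \eqref{NS} whose data have bounded energy.
\begin{enumerate}[label=$(\alph*)$]
\item Assume that
\begin{equation}\label{suff}
\Ma(\eps)^2=o\big(\eps^{3\max\{1,\,3-\gamma\}}\big).
\end{equation}
Then $\rho_\eps\to\br$ in $L^\infty L^\gamma(\Omega)$, the family $\uu_\eps$ is bounded in $L^2H^1_0(\Omega)$, and each of its weak limit points is a weak solution of \eqref{NSB} with datum $\uu_0$. For well-prepared data these are Leray--Hopf solutions. If in addition a regular solution $\uu$ exists, then $\uu_\eps\to\uu$ in $L^2((0,T)\times\Omega)$.
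\item Let the data be well-prepared, and let \eqref{NSB} have a regular solution $\uu\not\equiv0$ with datum $\uu_0$. Assume either that $\gamma>3$, or that $\Ma(\eps)^2=o(\eps^{3(3-\sigma)})$ for some $\sigma\in(2,3)$ with $\sigma\le\gamma$. Then $\uu_\eps$ does not converge weakly to $\uu$ along any sequence $\eps\to0$ on which $\Ma(\eps)^2\gtrsim\eps^3$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part $(b)$ is not vacuous. Take the periodic case with $\Omega$ smooth, $p(\rho)=\rho^\gamma$, $\ff=0$, $0\ne\uu_0\in\cV$, $\rho_{0,\eps}=\br$, and $\mm_{0,\eps}=\br\uu_0\one_{\Omega_\eps}$. Renormalized solutions exist by \cite{FNP}, and \eqref{NSB} has a regular solution if $T$ is small.
\end{rmk}

We first prove the theorem under two deterministic hypotheses on the holes (Sections~\ref{sec:test}--\ref{sec:threshold}). These are verified in the random case in Section~\ref{sec:random}.

\subsection{General perforated domains and test functions}\label{sec:test}

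Let $\Sigma=(\frac32,\frac72]\setminus\{3\}$ and $\Lambda_\sigma=\max\{1,\eps^{3(1-3/\sigma)}\}$. A family of functions $W\ge0$ depending on $\eps$ is called a \emph{critical weight} if, for every $\sigma\in\Sigma$,
\begin{equation}\label{crit}
\int g\,W|\vv|^2\lesssim\Lambda_\sigma\|g\|_\sigma\|\nabla\vv\|_2^2\qquad\text{for all }g\ge0,\ \vv\in H^1_0(\Omega).
\end{equation}
Constants are critical weights. The assumptions on $\Ma$ in both parts of Theorem~\ref{thm:holes} imply that
\begin{equation}\label{T}
\delta^{2/\sigma}\Lambda_\sigma\to0\qquad\text{for some }\sigma\in\Sigma\text{ with }\sigma\le\gamma .
\end{equation}
Indeed, in $(a)$ take $\sigma=\min\{\gamma,2\}$. In $(b)$ take the given $\sigma$, or $\sigma=\min\{\gamma,\frac72\}$ if $\gamma>3$.

For $N\in\mathbb N$ put $\ell=\eps/N$ and $B_i=B_\ell(x_i)$. We assume the following for each $N$ and small $\eps$.
\begin{enumerate}[label=(H\arabic*)]
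\item\label{H1} There are sets $G=G_\eps^N\subset I_\eps$ of \emph{good} holes, increasing in $N$, with $1/N\le r_i\le N$ for $i\in G$. The balls $B_i$, $i\in G$, are pairwise disjoint, lie in $\Omega$, and meet no hole other than $T_i$. Moreover, there are $c_N\uparrow c$ such that
\[
\sum_{i\in G}a_i\zeta(x_i)\to c_N\int_\Omega\zeta\qquad\text{for all }\zeta\in C(\overline\Omega).
\]
\item\label{H2} There are smooth $2$-Lipschitz maps $\Phi=\Phi_\eps^N:\RR^3\to\RR^3$ with $\nabla\Phi=0$ on $T_j$ for $j\notin G$, and $\Phi={\rm id}$ on $B_i$ for $i\in G$. They satisfy $\|\Phi-{\rm id}\|_\infty\to0$ and $|\{\Phi\ne{\rm id}\}|\to0$. The function $|\nabla^2\Phi|$ is a critical weight. The numbers $d_N=\limsup_\eps\|\nabla^2\Phi\|_2$ are finite and tend to $0$ as $N\to\infty$.
\end{enumerate}
In the periodic case these hold with $G=I_\eps$ and $\Phi={\rm id}$.

\begin{lem}\label{lem:weight}
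Let $B^j=B_{s_j}(x_j)$ be finitely many balls such that no point lies in more than six of them. Let $0<R_j\le s_j$ satisfy $\sum_j(R_j/s_j)^2\le C_0$, and set $W_j=R_j(R_j+|x-x_j|)^{-2}\one_{B^j}$. Then, for $\sigma\in(\frac32,\frac72]$, $g\ge0$, and $\vv\in H^1(\RR^3)$,
\[
\sum_j\int g\,W_j|\vv|^2\le C(\sigma,C_0)\max_jR_j^{1-3/\sigma}\,\|g\|_\sigma\|\nabla\vv\|_2^2 .
\]
\end{lem}

\begin{proof}
Define $\alpha$ by $1/\alpha=2/3-1/\sigma$. Then $\alpha\ge21/8$, and the conjugate exponent of $\sigma$ satisfies $\sigma'\ge7/5$. Direct integration gives
\[
\|W_j\|_\alpha\le CR_j^{1-3/\sigma},\qquad\|W_j\|_{\sigma'}\le CR_j^{2-3/\sigma}(s_j/R_j)^{1/7}.
\]
The mean $\vv_j$ of $\vv$ over $B^j$ satisfies $\|\vv-\vv_j\|_{L^6(B^j)}\le C\|\nabla\vv\|_{L^2(B^j)}$ and $|\vv_j|^2\le Cs_j^{-1}\|\vv\|^2_{L^6(B^j)}$. Therefore
\[
\int g\,W_j|\vv|^2\le CR_j^{1-3/\sigma}\|g\|_{L^\sigma(B^j)}\Big(\|\nabla\vv\|^2_{L^2(B^j)}+(R_j/s_j)^{6/7}\|\vv\|^2_{L^6(B^j)}\Big).
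\]
Now sum over $j$. For the second term use H\"older's inequality for sums with exponents $(\sigma,\alpha,3)$, the bound $6\alpha/7\ge2$, and Sobolev's inequality.
\end{proof}

For the good holes we set
\[
W_i=a_i(a_i+|x-x_i|)^{-2}\one_{B_i},\qquad W=\sum_{i\in G}W_i .
\]
By Lemma~\ref{lem:weight}, $W$ is a critical weight. With absolute constants, $\|W_i\|_1\le Ca_i\ell$ and $\|W_i\|^2_2\le Ca_i$. Hence $W$ is bounded in $L^2$ and tends to zero in $L^1$, and thus in $L^{3/2}$.

We recall the Stokes flow past the unit ball. Let $F(s)=1-\frac3{2s}+\frac1{2s^3}$ for $s\ge1$ and $F(s)=0$ for $s\le1$, so that $F\in C^{1,1}$. For $\UU\in\RR^3$ set
\[
\ww^\UU(y)=\curl\big(\tfrac12F(|y|)\,\UU\times y\big),\qquad q^\UU(y)=-\frac32\frac{\UU\cdot y}{|y|^3}\one_{\{|y|>1\}} .
\]
Then $\Delta\ww^\UU=\nabla q^\UU$ for $|y|>1$, and $\ww^\UU=0$ for $|y|\le1$. With $\mathbf n=y/|y|$, we have $\ww^\UU\cdot\mathbf n=F(|y|)\,\UU\cdot\mathbf n$. On the unit sphere, the exterior traces satisfy $\partial_{\mathbf n}\ww^\UU-q^\UU\mathbf n=\frac32\UU$.

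Fix a radial, radially non-increasing $\xi\in C_c^\infty(B_1(0))$ with $\xi=1$ on $B_{1/2}(0)$, and let $\xi_i(x)=\xi((x-x_i)/\ell)$. For $\pphi\in\cV$ define
\[
Q_\eps=\sum_{i\in G}Q_i,\qquad Q_i(x)=\frac{\xi_i(x)}{a_i}\,q^{\pphi(x_i)}\Big(\frac{x-x_i}{a_i}\Big).
\]

\begin{lem}\label{lem:test}
Assume \ref{H1} and \ref{H2}. For $\pphi\in\cV$ there are solenoidal Lipschitz fields $\pphi_\eps$, vanishing outside $\Omega_\eps$, with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item They are uniformly bounded, $\pphi_\eps\weak\pphi$ in $H^1_0(\Omega)$, $\nabla\pphi_\eps\to\nabla\pphi$ in $L^{3/2}$, and $|\nabla\pphi_\eps|$ is a critical weight.
\item For fixed $K$ and $i\in G$, the gradient of $\pphi_\eps-\ww^{\pphi(x_i)}((\cdot-x_i)/a_i)$ is uniformly bounded on $B_{Ka_i}(x_i)$.
\item If $\vv_\eps\in H^1_0(\Omega_\eps)$ and $\vv_\eps\weak\vv$ in $H^1_0(\Omega)$, then $\Lim\int(\nabla\pphi_\eps:\nabla\vv_\eps-Q_\eps\Div\vv_\eps)=\fa(\pphi,\vv)$.
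\item Property \ref{A2} holds.
\end{enumerate}
In particular, $(\Omega_\eps,\delta)$ is admissible whenever \eqref{T} holds.
\end{lem}

\begin{proof}
\step{Step 1: Construction.} The potential $\mathbf A_i(x)=\int_0^1s\,\pphi(x_i+s(x-x_i))\times(x-x_i)\,ds$ satisfies $\curl\mathbf A_i=\pphi$. Put $\zeta_i(x)=\xi_i(x)(1-F(|x-x_i|/a_i))$ and
\[
\pphi_\eps=\adj(\nabla\Phi)\,(\pphi\circ\Phi)-\sum_{i\in G}\curl(\zeta_i\mathbf A_i).
\]
By the Piola identity, the first term has divergence $\det(\nabla\Phi)\,(\Div\pphi)\circ\Phi=0$. It vanishes on the holes that are not good, and it equals $\pphi$ on each $B_i$, $i\in G$. For small $\eps$ it is compactly supported in $\Omega$. Since $\zeta_i=1$ on $T_i$, the field $\pphi_\eps$ vanishes outside $\Omega_\eps$.

We decompose
\[
\pphi_\eps=\pphi+\mathbf b+\sum_{i\in G}(\zz_i+\mathbf k_i),\qquad\mathbf b=\adj(\nabla\Phi)\,(\pphi\circ\Phi)-\pphi,\qquad\zz_i=-\curl\big(\tfrac12\zeta_i\,\pphi(x_i)\times(x-x_i)\big).
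\]
For $k\le2$ we have $|\nabla^k\zeta_i|\le Ca_i(a_i+|x-x_i|)^{-k-1}$. Also, the $k$-th derivatives of $\mathbf A_i-\frac12\pphi(x_i)\times(x-x_i)$ are $O(|x-x_i|^{2-k})$. Hence, almost everywhere and with $C$ depending only on $\pphi$,
\begin{equation}\label{pointwise}
|\pphi_\eps|\le C,\quad|\nabla\zz_i|\le CW_i,\quad|\nabla\mathbf k_i|\le C\min\{1,\ell W_i\},\quad|\nabla\mathbf b|\le C\big(|\nabla^2\Phi|+1\big)\one_{\{\Phi\ne{\rm id}\}} .
\end{equation}
This gives (i). It also shows that $\limsup_\eps\|\nabla\pphi_\eps\|_2$ is bounded uniformly in $N$. On $B_{\ell/2}(x_i)$ we have $\zz_i=\ww^{\pphi(x_i)}((\cdot-x_i)/a_i)-\pphi(x_i)$, and (ii) follows.

\step{Step 2: The drag.} Outside $T_i$ let $\bg_i=-\Delta\zz_i+\nabla Q_i$, and set $\bg_i=0$ in $T_i$. This field is supported in $\overline{B_i}\setminus B_{\ell/2}(x_i)$ and satisfies $|\bg_i|\le Ca_i/\ell^3\lesssim1$. By the divergence theorem,
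\[
\int\bg_i=\int_{\partial T_i}(\partial_{\mathbf n}\zz_i-Q_i\mathbf n)=6\pi a_i\pphi(x_i).
\]
By \ref{H1}, $\sum_i\bg_i\weak6\pi c_N\pphi$ weakly-$*$ in $L^\infty(\Omega)$. As $\vv_\eps$ vanishes on $T_i$, we have $\int\nabla\zz_i:\nabla\vv_\eps=\int\bg_i\cdot\vv_\eps+\int Q_i\Div\vv_\eps$. Using $\vv_\eps\to\vv$ in $L^2$ and \eqref{pointwise}, we arrive at
\[
\limsup_{\eps\to0}\Big|\int\big(\nabla\pphi_\eps:\nabla\vv_\eps-Q_\eps\Div\vv_\eps\big)-\int\big(\nabla\pphi:\nabla\vv+6\pi c_N\pphi\cdot\vv\big)\Big|\le Cd_N\limsup_{\eps\to0}\|\nabla\vv_\eps\|_2 .
\]
Letting $N\to\infty$ gives (iii). The choice $\vv_\eps=\tilde\pphi_\eps^N$ gives (iv). Finally, \ref{A0} is trivial, and \eqref{A1b} follows from \eqref{crit} and \eqref{T}.
\end{proof}

By Theorem~\ref{thm:main} and (iii), the validity of Brinkman's law depends only on the term $\iint\psi\,Q_\eps\Div\uu_\eps$. It measures the compression of the fluid on the scale of the holes.

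\subsection{The pressure near the holes}

We assume \ref{H1}, \ref{H2}, and \eqref{T}, and we fix $N$ with $c_N>0$. Let $A=\{K_0<|y|<K\}$ with $1<K_0<K$. For $i\in G$ introduce
\[
(\rho_i,\uu_i)(t,y)=(\rho_\eps,\uu_\eps)(t,x_i+a_iy),\qquad\kappa=\frac{\eps^3}{\delta^2},\qquad\pi_i=\kappa\,r_i\big(p(\rho_i)-p(\br)\big).
\]
Spatial derivatives of these functions are taken with respect to $y$. For a family of functions $f_i(t,y)$ we write
\[
\mean{f_i}=\sum_{i\in G}a_i\int_0^T\!\!\int_Af_i\,dy\,dt .
\]
For a function $\chi(t,x)$ we write $\chi_i(t)=\chi(t,x_i)$. Since $\uu_i$ vanishes on the unit ball, Poincar\'e's inequality and \eqref{bounds} give
\begin{equation}\label{meanbd}
\mean{1+|\uu_i|^2+|\nabla\uu_i|^2}\lesssim1 .
\end{equation}
Equation \eqref{ren} becomes
\begin{equation}\label{reny}
a_i\partial_tb(\rho_i)+\Div(b(\rho_i)\uu_i)+\beta(\rho_i)\Div\uu_i=0\quad\text{in }(0,T)\times A .
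\end{equation}

\begin{lem}\label{lem:pressure}
There is a bounded linear map $\cP:H^1(A;\RR^3)\to L^2(A)$ with $\cP\ww^\UU=\mu q^\UU$ for all $\UU\in\RR^3$, such that
\begin{equation}\label{key}
\mean{\chi_i\,\theta\,b(\rho_i)\,(\pi_i-\cP\uu_i)}=o(1+\kappa)
\end{equation}
for all $b\in\cB$, $\theta\in C_c^\infty(A)$, and $\chi\in C_c^\infty((0,T)\times\Omega)$.
\end{lem}

\begin{proof}
We use the Bogovski\u\i\ operator $\mathfrak B$ of $A$; see \cite[Theorem~10.11]{FN}. For every $1<s<\infty$ it maps the mean-free functions in $L^s(A)$ boundedly into $W_0^{1,s}(A)$, and $\Div\mathfrak Bh=h$. It also satisfies $\|\mathfrak B\Div\mathbf h\|_s\le C\|\mathbf h\|_s$ for $\mathbf h$ compactly supported in $A$.

\step{Step 1: The map $\cP$.} Fix a radial $\theta_0\in C_c^\infty(A)$ with integral one. Write $\bar h=\int_Ah$ and $\nu=\frac43\mu+\eta$. Define $\cP$ by
\[
\int_Ah\,\cP\vv=\int_A\bS(\nabla\vv):\nabla\mathfrak B(h-\bar h\theta_0)+\nu\bar h\int_A\theta_0\Div\vv\qquad\text{for all }h\in L^2(A).
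\]
For $\vv=\ww^\UU$, the Stokes equations turn the right-hand side into $\mu\int q^\UU(h-\bar h\theta_0)$. This equals $\mu\int q^\UU h$, because $q^\UU$ is odd.

\step{Step 2: The test function.} The radial field $\bg(y)=\frac y{4\pi|y|^3}\int_{B_{|y|}(0)}\theta_0$ satisfies $\Div\bg=\theta_0$ and vanishes for $|y|\le K_0$. Put $h_i=\theta\,b(\rho_i)$ and
\[
\PP'_i=\mathfrak B(h_i-\bar h_i\theta_0),\qquad\PP_i''=\bar h_i\,\xi(a_iy/\ell)\,\bg(y),\qquad\pp(t,x)=\sum_{i\in G}\chi_i(t)\,(\PP_i'+\PP_i'')\Big(t,\frac{x-x_i}{a_i}\Big).
\]
The field $\PP_i''$ serves to compare the pressure near the hole with the pressure at distance $\ell$ from it. By \eqref{reny},
\[
a_i\partial_th_i=-\Div(\theta b(\rho_i)\uu_i)+b(\rho_i)\uu_i\cdot\nabla\theta-\theta\beta(\rho_i)\Div\uu_i .
\]
Let $B_i'=B_{Ka_i}(x_i)$ and $D_i(t)=\|\nabla\uu_\eps(t)\|_{L^2(B_i')}$. Poincar\'e's and Sobolev's inequalities give $\|\uu_\eps\|_{L^6(B'_i)}\lesssim D_i$ and $\|\uu_i\|_{H^1(A)}\lesssim a_i^{-1/2}D_i$. Consequently,
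\begin{equation}\label{Psi}
\|\PP_i'\|_{W^{1,s}(A)}+|\bar h_i|\lesssim1\quad(s<\infty),\qquad\|\partial_t\PP_i'\|_{L^6(A)}+|\partial_t\bar h_i|\lesssim a_i^{-3/2}D_i .
\end{equation}
Thus $\pp\in L^\infty W^{1,s}$ for all $s<\infty$, $\partial_t\pp\in L^2L^6$, and $\Div\pp$ is bounded. Moreover, $\pp$ has compact support in $(0,T)\times\Omega_\eps$. By mollification, it may be used in \eqref{mom}.

\step{Step 3: Pressure and viscous terms.} On $B_i$ we have $\Div_x\pp=\chi_ih_i/a_i+O(\eps^3)$. The error comes from the cut-off and has size $a_i^2/\ell^3$. By \eqref{res}, the pressure term in \eqref{mom} equals
\[
\mean{\chi_ih_i\pi_i}+O(\kappa\delta).
\]
The field $\PP_i''$ is curl-free and compactly supported, so $\int\bS(\nabla\uu_i):\nabla\PP_i''=\nu\int\Div\uu_i\Div\PP_i''$. Therefore
\[
\iint\bS(\nabla\uu_\eps):\nabla\pp=\mean{\chi_ih_i\,\cP\uu_i}+O(\eps^3).
\]

\step{Step 4: The remaining terms vanish.} By \eqref{res}, \eqref{crit}, \eqref{T}, and $\|W\|_{3/2}\to0$,
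\begin{equation}\label{small1}
\iint\rho_\eps W|\uu_\eps|^2\to0 .
\end{equation}
Since $\sigma\ne3$, direct integration gives $\|W_i\|_{\sigma'}\lesssim a_i\Lambda_\sigma$. By \eqref{res} it follows that, uniformly in $t$ and $i$,
\begin{equation}\label{small2}
a_i^{-1}\int\rho_\eps W_i+a_i^{1-3/\sigma}\|\rho_\eps\|_{L^\sigma(B_i')}\lesssim\eps+\delta^{2/\sigma}\Lambda_\sigma\to0 .
\end{equation}
We now regard $\PP_i'$ and $\PP_i''$ as functions of $x$, and we let $1/\alpha=2/3-1/\sigma$. By \eqref{Psi}, $\|\nabla_x\PP_i'\|_{L^\alpha(B_i')}\lesssim a_i^{1-3/\sigma}$ and $\|\partial_t\PP_i'\|_{L^6(B_i')}\lesssim a_i^{-1}D_i$. H\"older's inequality yields
\[
\int\rho_\eps|\uu_\eps|^2|\nabla_x\PP_i'|+\rho_\eps|\uu_\eps||\partial_t\PP'_i|\lesssim a_i^{1-3/\sigma}\|\rho_\eps\|_{L^\sigma(B_i')}D_i^2 .
\]
Further, $|\nabla_x\PP_i''|\lesssim W_i$ and $|\partial_t\PP_i''|\lesssim a_i^{-1/2}D_iW_i$. By Young's inequality,
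\[
\int\rho_\eps|\uu_\eps|^2|\nabla_x\PP_i''|+\rho_\eps|\uu_\eps||\partial_t\PP''_i|\lesssim\int\rho_\eps W_i|\uu_\eps|^2+D_i^2\,a_i^{-1}\int\rho_\eps W_i .
\]
We have $\sum_i\int_0^TD_i^2\lesssim1$. After summation over $i$ and integration in time, both expressions therefore tend to zero by \eqref{small1} and \eqref{small2}.

It remains to consider the terms containing $\ff$ or $\partial_t\chi_i$. They tend to zero because $\sum_i|\PP_i'+\PP_i''|\lesssim\eps^3W\lesssim1$, and $\eps^3W\to0$ in every $L^s$ with $s<\infty$. Together with Step 3, this proves \eqref{key}.
\end{proof}

\subsection{The two sides of the threshold}\label{sec:threshold}

We keep the assumptions of the previous subsection, and we let $\uu_\eps\weak\uu$ in $L^2H^1_0(\Omega)$ along a sequence.

\begin{prop}\label{prop:suff}
If $\kappa\to\infty$, then \eqref{drag} holds.
\end{prop}

\begin{proof}
Choose $b\in\cB$ with $(\rho-\br)b(\rho)>0$ for $\rho\ne\br$ and $\br\,b'(\br)=1$. Then $b(\br)=0$ and $\beta(\br)=1$. Dividing \eqref{key} by $\kappa$ and using \eqref{meanbd}, we obtain for $\chi,\theta\ge0$ that
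\[
\mean{\chi_i\,\theta\,r_i\,b(\rho_i)\big(p(\rho_i)-p(\br)\big)}\to0 .
\]
The function $b(\rho)(p(\rho)-p(\br))$ is non-negative, and it is bounded away from zero outside any neighbourhood of $\br$. The functions $b$ and $1-\beta$ are bounded, continuous, and vanish at $\br$. Hence
\[
\mean{\chi_i\,\theta\,\big(|b(\rho_i)|^2+|1-\beta(\rho_i)|^2\big)}\to0\qquad\text{for all }\chi,\theta\ge0 .
\]
Now let $\chi$ and $\theta$ have arbitrary sign. By \eqref{reny}, \eqref{meanbd}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{divzero}
\mean{\chi_i\theta\Div\uu_i}=\mean{\chi_i\theta(1-\beta(\rho_i))\Div\uu_i}+\mean{\chi_ib(\rho_i)\uu_i\cdot\nabla\theta}+\mean{a_i\partial_t\chi_i\,\theta\,b(\rho_i)}\to0 .
\end{equation}
For $\psi\in C_c^\infty(0,T)$ and $\pphi=(\phi_1,\phi_2,\phi_3)\in\cV$, a change of variables gives
\[
\iint\psi\,Q_\eps\Div\uu_\eps=\sum_{k=1}^3\sum_{i\in G}a_i\int_0^T\psi\,\phi_k(x_i)\int\xi(a_iy/\ell)\,q^{\ee_k}\Div\uu_i\,dy\,dt .
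\]
Replace $\xi(a_iy/\ell)q^{\ee_k}$ by a function $\theta_k\in C_c^\infty(\{|y|>1\})$. This changes the expression by at most $C\sum_k\|q^{\ee_k}-\theta_k\|_2+o(1)$, with $C$ independent of $\theta_k$. Since $q^{\ee_k}\in L^2$ and the annulus $A$ was arbitrary, \eqref{divzero} implies $\iint\psi\,Q_\eps\Div\uu_\eps\to0$ for every large $N$. Lemma~\ref{lem:test}(iii) with $\vv_\eps=\int_0^T\psi\,\uu_\eps\,dt$ now gives \eqref{drag}.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that the data are well-prepared, that $\uu$ is a regular solution of \eqref{NSB} with datum $\uu_0$, and that $\kappa\to\kappa_0\in[0,\infty)$. Then $\uu\equiv0$.
\end{prop}

\begin{proof}
\step{Step 1: The flow near the holes is the Stokes flow.} Let $\ww_i=\ww^{\uu(t,x_i)}$ and $q_i=q^{\uu(t,x_i)}$. These functions are uniformly bounded. We claim that
\begin{equation}\label{stokesloc}
\mean{(T-t)\big(|\uu_i-\ww_i|^2+|\nabla(\uu_i-\ww_i)|^2\big)}\to0 .
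\end{equation}
Take $\pp$ as in Theorem~\ref{thm:main}$(c)$, and use the test functions of level $N'\ge N$. Recall that $G^N\subset G^{N'}$. By Lemma~\ref{lem:test}(ii), the gradient of $\pp^{N'}_\eps$ differs from that of $\ww^{\pp(t,x_i)}((\cdot-x_i)/a_i)$ by a bounded function on the balls $B_{Ka_i}(x_i)$, $i\in G^N$. These balls have total volume $O(\eps^6)$.

We let $N'\to\infty$ in \eqref{corr} and apply Poincar\'e's inequality on $B_K(0)$. This shows that the upper limit of the expression in \eqref{stokesloc}, with $\ww^{\pp(t,x_i)}$ in place of $\ww_i$, is at most $C\|\uu-\pp\|^2_{L^2H^1}$. By \ref{H1} and the continuity of $\uu$, replacing $\pp(t,x_i)$ by $\uu(t,x_i)$ costs at most $C\|\uu-\pp\|^2_{L^2L^2}$ in the limit. Letting $\pp\to\uu$ proves the claim.

Since $\kappa$ is bounded, \eqref{key} and \eqref{stokesloc} give
\begin{equation}\label{key2}
\mean{\chi_i\,\theta\,b(\rho_i)(\pi_i-\mu q_i)}\to0\qquad\text{for all }b\in\cB .
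\end{equation}

\step{Step 2: The case $\kappa_0=0$.} In this case the fluid cannot produce the negative pressure behind a hole that the Stokes flow requires. We have $\pi_i\ge-N\kappa\,p(\br)\to0$. For $b=1$ and $\chi,\theta\ge0$, \eqref{key2} and \ref{H1} therefore yield
\[
0\le\lim\mean{\chi_i\theta q_i}=-\frac32c_N\Big(\iint\chi\,\uu\Big)\cdot\int_A\theta(y)\frac y{|y|^3}\,dy .
\]
The last vector can point in any direction for a suitable $\theta\ge0$. Hence $\iint\chi\uu=0$ for all $\chi\ge0$, and $\uu\equiv0$.

\step{Step 3: The case $\kappa_0>0$.} Here the density is transported along streamlines, whereas the Stokes pressure is not constant on them. The functions $\pi_i$ are uniformly bounded below. So \eqref{key2} with $b=1$ gives $\mean{\chi_i\theta|\pi_i|}\lesssim1$ for $\chi,\theta\ge0$. By uniform approximation, \eqref{key2} then extends to $\chi\in C_c((0,T)\times\Omega)$.

As $\kappa_0>0$ and $r_i\ge1/N$, there is $k>2\br$ such that $\pi_i\ge2\mu|q_i|$ wherever $\rho_i\ge k/2$, for small $\eps$. Apply \eqref{key2} with a function $b\ge0$ that vanishes on $[0,k/2]$ and equals one on $[k,\infty)$. This gives $\mean{\chi_i\theta\,\pi_i\one_{\{\rho_i\ge k\}}}\to0$. Given $\tau>0$, choose $b\in\cB$ within uniform distance $\tau$ of $\rho\mapsto p(\min\{\rho,k\})-p(\br)$. Then
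\begin{equation}\label{trunc}
\limsup\mean{\chi_i\theta\,|\pi_i-\kappa r_ib(\rho_i)|}\le C(\chi,\theta)\,\tau\qquad\text{for }\chi,\theta\ge0 .
\end{equation}
Let $0\le\vartheta\in C_c^\infty(A)$ be radial and not identically zero, and test \eqref{reny} with $r_i\chi_i\vartheta$. By \eqref{stokesloc} and $\Div\ww_i=0$, we get $\mean{\chi_ir_ib(\rho_i)\,\ww_i\cdot\nabla\vartheta}\to0$. Since $\tau$ is arbitrary, \eqref{trunc} implies
\[
\mean{\chi_i\,\pi_i\,\ww_i\cdot\nabla\vartheta}\to0 .
\]
On the other hand, $\ww_i=\sum_lu_l(t,x_i)\ww^{\ee_l}$. We apply \eqref{key2} with $b=1$, the weights $\chi u_l$, and $\theta=\ww^{\ee_l}\cdot\nabla\vartheta$. It follows that the same quantity has the limit
\[
\mu\lim\mean{\chi_i\,q_i\,\ww_i\cdot\nabla\vartheta}=2\pi\mu\,c_N\Big(\iint\chi|\uu|^2\Big)\int_1^\infty F'(s)\vartheta(s)\,ds .
\]
Here we used $\int_Aq^\UU\ww^\UU\cdot\nabla\vartheta=-2\pi|\UU|^2\int_1^\infty F\vartheta'\,ds$. As $F'>0$ on $(1,\infty)$, we conclude that $\uu\equiv0$.
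\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes} under \ref{H1} and \ref{H2}]
In both parts \eqref{T} holds, so the domains are admissible by Lemma~\ref{lem:test}. Condition \eqref{suff} implies $\kappa\to\infty$. Thus $(a)$ follows from Proposition~\ref{prop:suff}, Theorem~\ref{thm:main}, and weak--strong uniqueness. In $(b)$, suppose that $\uu_\eps\weak\uu$ along a sequence on which $\kappa$ is bounded. After passing to a subsequence, Proposition~\ref{prop:nec} gives $\uu\equiv0$, a contradiction.
\end{proof}

\subsection{Validity of \ref{H1} and \ref{H2} in the random setting}\label{sec:random}

We use the ergodic theorem for marked point processes \cite[Section~12.2]{DVJ} in the following form. Let $X_i\ge0$ be a fixed function of $r_i$ and of the distance from $z_i$ to the nearest other point, and assume that its Palm mean $\EE X$ is finite. Then, almost surely,
\begin{equation}\label{LLN}
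\eps^3\sum_{i\in I_\eps}X_i\zeta(x_i)\to\lambda\,\EE X\int_\Omega\zeta\qquad\text{for all }\zeta\in C(\overline\Omega).
\end{equation}
Only countably many choices of $X$ will be needed. We enlarge the smallest holes by setting
\[
R_j=\eps^3\max\{r_j,1/N\},\qquad s_j=R_j^{1/2}.
\]
By \eqref{LLN}, $\sum_{j\in I_\eps}R_j$ is bounded. Applying \eqref{LLN} to $r\one_{\{r>k\}}$ and letting $k\to\infty$ shows that $\max_jR_j\to0$. Let $t_k=2^{-(5/4)^k}$. We say that $j\in I_\eps$ belongs to \emph{generation} $k$ if $t_{k+1}<R_j\le t_k$.

\begin{lem}\label{lem:cluster}
Almost surely, for all small $\eps$ and all $N$ and $k$, no point of $\RR^3$ lies in more than six of the balls $B_{2s_j}(x_j)$ of generation $k$.
\end{lem}

\begin{proof}
Let $\Omega\subset B_L(0)$ and $2^{-l-1}<\eps\le2^{-l}$. If the claim fails for generation $k$, then the following event $\mathcal E_{kl}$ occurs. There are seven points of the process with $\max\{r,1\}>8^lt_{k+1}$, of which the first lies in $B_{2^{l+1}L}(0)$ and the others lie within distance $2^{l+3}t_k^{1/2}$ of the first.

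Set $\nu_{kl}=8^l\,\mathbb P(\max\{r,1\}>8^lt_{k+1})$. Summing a geometric series under the expectation gives
\[
\sum_{l\ge0}\nu_{kl}\le\tfrac87\,t_{k+1}^{-1}\,\EE\max\{r,1\}\lesssim t_k^{-5/4}.
\]
By the Mecke formula \cite[Theorem~4.4]{LP}, the expected number of such seven-tuples is at most $C\nu_{kl}(t_k^{3/2}\nu_{kl})^6\lesssim\nu_{kl}t_k^{3/2}$. Hence $\sum_{k,l}\mathbb P(\mathcal E_{kl})\lesssim\sum_kt_k^{1/4}<\infty$. By the Borel--Cantelli lemma, almost surely no $\mathcal E_{kl}$ occurs once $l$ is large.
\end{proof}

\begin{prop}\label{prop:random}
In the random case, \ref{H1} and \ref{H2} hold almost surely.
\end{prop}

\begin{proof}
\step{Step 1: The good holes.} Let $J$ be the set of all $i\in I_\eps$ with $1/N\le r_i\le N$ and $|z_i-z_j|\ge4/N$ for every $j\ne i$. Define
\[
G=\big\{i\in J:\ B_i\subset\Omega\text{ and }B_i\cap B_{2s_j}(x_j)=\emptyset\text{ for all }j\in I_\eps\setminus\{i\}\big\}.
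\]
This set increases with $N$. The balls $B_i$, $i\in J$, are disjoint, so only $o(\eps^{-3})$ of them meet $\partial\Omega$. If $i\in J$ and $B_i$ meets $B_{2s_j}(x_j)$ with $j\ne i$, then $2s_j>\ell$ and $B_i\subset B_{6s_j}(x_j)$. The number of such $i$ is at most $C\ell^{-3}\sum_jR_j^{3/2}=o(\eps^{-3})$.

Thus $\#(J\setminus G)=o(\eps^{-3})$, and \eqref{LLN} gives \ref{H1} with
\[
c_N=\lambda\,\EE\big[r\one_{\{1/N\le r\le N\}}\big]\,e^{-\lambda|B_{4/N}(0)|}\ \uparrow\ \lambda\EE r .
\]
It also gives
\begin{equation}\label{badsum}
\lim_{\eps\to0}\sum_{j\in I_\eps\setminus G}R_j=|\Omega|\big(\lambda\EE\max\{r,1/N\}-c_N\big),
\end{equation}
and the right-hand side tends to zero as $N\to\infty$.

\step{Step 2: Collapsing the other holes.} Number the indices in $I_\eps\setminus G$ so that $R_1\le\dots\le R_n$. Fix a smooth function $\Gamma$ on $[0,\infty)$ with $\Gamma(s)=s$ for $s\le3$, with $0\le\Gamma'\le1$, and constant for $s\ge4$. Starting from $\Phi_0={\rm id}$, define recursively
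\[
y_j=\Phi_{j-1}(x_j),\qquad\Theta_j(y_j+z)=y_j+z-\xi\Big(\frac z{s_j}\Big)R_j\,\Gamma\Big(\frac{|z|}{R_j}\Big)\frac z{|z|},\qquad\Phi_j=\Theta_j\circ\Phi_{j-1},
\]
and set $\Phi=\Phi_n$. For small $\eps$, the map $\Theta_j$ is smooth. It is constant on $B_{3R_j}(y_j)$ and equals the identity outside $B_{s_j}(y_j)$. The tangential eigenvalues of the symmetric matrix $\nabla\Theta_j$ lie in $[0,1]$, and the radial one lies in $[0,1+CR_j/s_j]$. Hence, with the operator norm,
\begin{equation}\label{Theta}
|\Theta_j-{\rm id}|\le4R_j,\qquad|\nabla\Theta_j|\le1+Cs_j,\qquad|\nabla^2\Theta_j(y_j+z)|\le CR_j(R_j+|z|)^{-2}.
\end{equation}

We show by induction that $|\Phi_j-{\rm id}|\le72R_j$. Call an index $l$ \emph{active} at $x$ if $\Phi_{l-1}(x)\in B_{s_l}(y_l)$. If $l\le j$ is active at $x$, the induction hypothesis gives $|x-x_l|<s_l+144R_l\le2s_l$. By Lemma~\ref{lem:cluster}, at most six such indices belong to each generation. Let $k$ be the generation of $j$; it is large because $\max_lR_l\to0$. Then
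\[
|\Phi_j(x)-x|\le4\sum_{l\le j\text{ active}}R_l\le24\Big(R_j+\sum_{m>k}t_m\Big)\le24(R_j+2t_{k+1})\le72R_j ,
\]
which closes the induction.

For the same reason, the product of the factors $1+Cs_l$ over all indices active at $x$ is at most $\exp(6C\sum_{k\ge k_0}t_k^{1/2})$, where $k_0$ is the first non-empty generation. This is at most $2$ for small $\eps$. So all the maps $\Phi_j$ are $2$-Lipschitz. In particular, $\Phi_{j-1}$ maps a neighbourhood of $T_j$ into $B_{3R_j}(y_j)$, and $\Phi$ is constant near $T_j$.

Moreover, $\Phi={\rm id}$ outside $\bigcup_{j\notin G}B_{2s_j}(x_j)$. This set is disjoint from the balls $B_i$, $i\in G$, and it has measure at most $C\sum_jR_j^{3/2}\to0$.

\step{Step 3: Second derivatives.} We have $|\Phi_{j-1}(x)-y_j|\ge|x-x_j|-144R_j$. The chain rule, \eqref{Theta}, and the bound on the products in Step 2 therefore give
\[
|\nabla^2\Phi|\le C\sum_kW^{(k)},\qquad W^{(k)}=\sum_{j\notin G\text{ of generation }k}\frac{R_j}{(R_j+|x-x_j|)^2}\one_{B_{2s_j}(x_j)},
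\]
with an absolute constant $C$. Let $S_k$ be the sum of the radii $R_j$ that appear in $W^{(k)}$. By Lemma~\ref{lem:cluster},
\[
\|W^{(k)}\|_2^2\le CS_k,\qquad\|W^{(k)}\|_\infty\le6\,t_{k+1}^{-1},\qquad\|W^{(k)}\|_1\le CS_kt_k^{1/2}.
\]
If $l\ge k+5$, then $t_l^{1/2}\le t_{k+1}^{6/5}$, and so $\int W^{(k)}W^{(l)}\le CS_lt_{k+1}^{1/5}$. If $|k-l|\le4$, we use the Cauchy--Schwarz inequality instead. Summing over $k$ and $l$ yields
\[
\|\nabla^2\Phi\|_2^2\le C\sum_{j\notin G}R_j .
\]
By \eqref{badsum}, the numbers $d_N$ are finite and tend to zero.

Finally, Lemma~\ref{lem:weight} applies to each $W^{(k)}$, because $\sum_j(R_j/s_j)^2=\sum_jR_j\lesssim1$. It remains to add up the constants. For $\sigma>3$, their sum is at most $C\sum_kt_k^{1-3/\sigma}\lesssim1$. For $\sigma<3$, only generations with $t_k\ge\eps^3/N$ occur, and the sum is at most
\[
C\sum_{k:\ t_k\ge\eps^3/N}\max\{t_{k+1},\eps^3/N\}^{1-3/\sigma}\lesssim\eps^{3(1-3/\sigma)} .
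\]
Thus $|\nabla^2\Phi|$ is a critical weight. This proves \ref{H2} and completes the proof of Theorem~\ref{thm:holes}.
\end{proof}

\begin{rmk}\label{rmk:stokes}
Let $\vv_\eps\in H_0^1(\Omega_\eps)$ solve the stationary incompressible Stokes equations with a fixed force in $H^{-1}(\Omega)$. Test with $\pphi_\eps$ and apply Lemma~\ref{lem:test}(iii), in which the term containing $Q_\eps$ now vanishes. It follows that, almost surely, $\vv_\eps$ converges weakly in $H^1_0(\Omega)$ to the solution of the Brinkman equations with $\bM=6\pi\lambda\,\EE r\,\id$. This extends the three-dimensional case of \cite[Theorem~2.1]{GH} to the minimal assumption $\EE r<\infty$.
\end{rmk}

\end{document}
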